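\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fst}{{\mathcal{F}^{d,s}_{\mathrm{ST}}}}
\newcommand{\fstmid}{{\mathcal{F}^{d,s}_{\mathrm{ST},\bullet}}}
\newcommand{\fstinf}{{\mathcal{F}^{d,s}_{\infty-\mathrm{ST}}}}
\newcommand{\vxgb}{{V^{d,s}_{\mathrm{XGB}}}}
\newcommand{\vinf}{{V^{d,s}_{\infty-\mathrm{XGB}}}}
\newcommand{\lse}{{\hat f^{d,s}_{n,V}}}
\newcommand{\minimax}{{\mathfrak M^{d,s}_{n,V}}}
\newcommand{\xbf}{{\mathbf x}}
\newcommand{\zbf}{{\mathbf z}}
\newcommand{\kbf}{{\mathbf k}}
\newcommand{\ebf}{{\boldsymbol\epsilon}}
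\newcommand{\ind}{{\mathbf 1}}
\newcommand{\TV}{{\mathrm{TV}}}

\title{A Short Proof of the Risk Bound for the XGBoost Function Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}

\begin{abstract}
Ki and Guntuboyina identified the function class behind $L^1$-penalized
ensembles of depth-$s$ regression trees on $\R^d$. They proved that least
squares over a ball of this class has risk of order
$n^{-2/3}(\log n)^{4(\min(s,d)-1)/3}$, allowing for misspecification and
heavy-tailed errors. We give a short, self-contained proof of this theorem that
uses no covering or bracketing numbers, no chaining, and no peeling. We encode
a vector of random signs by a short word and condition on that word. The
conditional mean has small Euclidean norm, and the remainder has a small sum
over every leaf of every tree. The argument also lowers the exponent of the
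logarithm to $\min(s,d)-1$, gives an oracle inequality with leading constant
one, and applies to every covariate distribution. We include short proofs of
the accompanying optimization equivalence and minimax lower bound.
\end{abstract}

\section{Introduction}

Suppose that we observe $(\xbf^{(1)},y_1),\dots,(\xbf^{(n)},y_n)$ in
$\R^d\times\R$ and wish to estimate the regression function $f^*$. XGBoost
\cite{chen2016} does so with a sum of trees of depth at most $s$, and one of its
regularizers is the $L^1$ norm of the leaf weights. \citet{ki2026} extended
these finite sums to an infinite-dimensional class $\fstinf$, and the
regularizer to a complexity measure $\vinf(\cdot)$. They then studied a least
squares estimator $\lse$ over
\begin{equation}\label{eq:ball}
  \big\{f\in\fstinf:\vinf(f)\le V\big\}.
\end{equation}

Their main statistical result \cite[Theorem 4]{ki2026} is the following. Write
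$\bar s=\min(s,d)$. Let the covariates be i.i.d.\ with a bounded density $p_0$
on a compact rectangle. Let the errors $\xi_i=y_i-f^*(\xbf^{(i)})$ be i.i.d.,
centered, and independent of the covariates, with
\begin{equation*}
  \|\xi_1\|_{3,1}:=\int_0^\infty\P(|\xi_1|>t)^{1/3}\,dt<\infty.
\end{equation*}
Then, for arbitrary $f^*$ and every $f_0\in\fstinf$ with $\vinf(f_0)<V$,
\begin{equation}\label{eq:KG}
  \E\|\lse-f^*\|_{p_0,2}^2\le C\|f_0-f^*\|_{p_0,2}^2
  +O\big(d^{4\bar s}(1+\log d)^{4(\bar s-1)}(V+1)^2\,
  n^{-2/3}(\log n)^{4(\bar s-1)/3}\big).
\end{equation}
Here $\|\cdot\|_{p_0,2}$ is the $L^2(p_0)$ norm and $C$ is universal. The
constant in $O(\cdot)$ depends on $s$, the density bound, the moments of the
errors, and the supremum of $|f_0-f^*|$ on the rectangle.

The proof in \cite{ki2026} starts from the bracketing entropy bound of
\citet{gao2013} for multivariate distribution functions. It also needs a
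bracketing maximal inequality, the multiplier inequality of \citet{han2019},
the moment inequality of \citet{gine2000}, and a peeling argument for three
empirical processes. We prove \eqref{eq:KG} without any of these. Our
contributions are as follows.
\begin{enumerate}
\item We show that $k$ random signs, attached to arbitrary points of $\R^d$,
  split into two parts (Proposition~\ref{prop:split}). Up to logarithmic
  factors, the first has expected squared norm $O(k^{1/3})$, and the second has
  sum $O(k^{1/3})$ over every leaf. The least elementary tools in the proof are
  Kraft's inequality and Doob's maximal inequality.
\item We deduce \eqref{eq:KG} from this splitting, using one symmetrization and
  one contraction (Theorem~\ref{thm:main} and Corollary~\ref{cor:KG}). We obtain
  $C=1$ and the smaller remainder
  $O(d^{\bar s}(V+1)^2n^{-2/3}(\log n)^{\bar s-1})$. The covariates need not have
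  a density, and the errors may be heteroscedastic.
\item We give brief proofs of the other four theorems of \cite{ki2026}, which
  concern the two penalties, the associated optimization problems, and the
  minimax lower bound (Proposition~\ref{prop:equiv} and
  Theorem~\ref{thm:lower}).
\end{enumerate}
No result of \cite{ki2026} is used in our proofs.

Closely related risk bounds are known for least squares under a constraint on
Hardy--Krause variation, which corresponds to $s=d$. \citet{fang2021} treat
lattice designs with Gaussian errors, using the metric entropy bounds of
\citet{blei2007}. \citet{bibaut2019} obtain the rate
$n^{-2/3}(\log n)^{4(d-1)/3}$ in probability for random designs and
sub-exponential errors, again from the theorem of \citet{gao2013}. In these
works, as in \cite{ki2026}, the rate comes from an imported entropy theorem.

The devices that we combine are classical. The reduction from boxes to a few
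orderings is the range tree construction \cite{bentley1979}, which
\citet{bohus1990} used in discrepancy theory. Grouping sign vectors by their
rounded sums is the idea behind the partial coloring and entropy methods
\cite{beck1981,spencer1985}. Those methods subtract two members of a group,
whereas we average over the group and bound the average by the level-one
inequality, also known as Chang's lemma (see \cite{impagliazzo2014}). Our code
uses adaptive bisection in the manner of \citet{birman1967}. The passage from
risk to random signs follows the offset method of \citet{liang2015}. Slicing
the errors into level sets is the usual source of $L^{p,1}$ norms in multiplier
inequalities \cite{vdvw1996,han2019}. What we believe to be new is the use of
these devices to obtain Proposition~\ref{prop:split}, and the resulting proof
of \eqref{eq:KG}.

Section~\ref{sec:class} recalls the definitions and treats the optimization
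problems. Section~\ref{sec:split} describes the splitting of random signs, and
Section~\ref{sec:risk} states the risk bounds. Section~\ref{sec:discussion}
comments on what remains open. The Appendix contains the proofs, with the main
argument in Appendices~\ref{pf:split} and~\ref{pf:main}.

\section{The Function Class and the Optimization Equivalence}\label{sec:class}

Write $[d]=\{1,\dots,d\}$. A \emph{basis function} is an indicator
\begin{equation*}
  b_\theta(\xbf)=\prod_{j\in L}\ind(x_j\ge l_j)\prod_{j\in U}\ind(x_j<u_j),
  \qquad L,U\subseteq[d],\quad 0<|L|+|U|\le s.
\end{equation*}
The parameter $\theta$ records $L$, $U$, and the real thresholds $l_j,u_j$, so
it ranges over a finite disjoint union $\Theta$ of Euclidean spaces. The class
$\fstinf$ consists of the functions
\begin{equation}\label{eq:rep}
  f=c+\int_\Theta b_\theta\,d\nu(\theta),
\end{equation}
where $c\in\R$ and $\nu$ is a finite signed Borel measure on $\Theta$. The
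complexity $\vinf(f)$ is the infimum of $\|\nu\|_\TV$ over all such
representations of $f$. It is a seminorm that vanishes on constants. These are
the definitions of \cite{ki2026}, with their measures $\nu_{L,U}$ assembled into
a single measure.

Let $\fst$ be the class of finite sums of trees of depth at most $s$, with
splits $x_j\ge t$ versus $x_j<t$. For $f\in\fst$, let $\vxgb(f)$ be the infimum,
over all such sums equal to $f$, of the total $L^1$ norm of the leaf weights.
Trees of depth zero are not charged. Let $\fstmid$ be the subclass whose
thresholds are midpoints between consecutive distinct observed values of the
covariates.

One rounding argument (given in Appendix~\ref{pf:class}) connects the finite
and infinite classes.

\begin{lemma}\label{lem:round}
For each $j\in[d]$, let $\Lambda_j\subset\R$ be finite and nonempty, and choose
one threshold in $(v,v']$ for each pair $v<v'$ of consecutive points of
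$\Lambda_j$. Let $\mathcal B$ be the finite set of basis functions that use
only the chosen thresholds. Then every $f\in\fstinf$ agrees on
$\prod_j\Lambda_j$ with a function $c+\sum_{b\in\mathcal B}\beta_bb$ for which
$\|\beta\|_1\le\vinf(f)$.
\end{lemma}

Take $\Lambda_j$ to be the observed values of the $j$th covariate, and choose
the midpoints. The estimator $\lse$ of \cite{ki2026} minimizes the sum of
squared residuals over the functions $c+\sum_{b\in\mathcal B}\beta_bb$ with
$\|\beta\|_1\le V$. By Lemma~\ref{lem:round}, it is also a minimizer over all of
\eqref{eq:ball}. This is the only property of $\lse$ that we need.

The lemma also yields Theorems 1--3 of \cite{ki2026}, which the next result
(proved in Appendix~\ref{pf:class}) collects.

\begin{proposition}\label{prop:equiv}
\begin{enumerate}[label=(\alph*)]
\item $\vinf(f)=\vxgb(f)$ for every $f\in\fst$.
\item For $\alpha>0$, the criterion
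  $\sum_i(y_i-f(\xbf^{(i)}))^2+\alpha\vinf(f)$ attains its minimum over
  $\fstinf$ at a member of $\fstmid$. Hence every minimizer over $\fst$ or over
  $\fstmid$ is a minimizer over $\fstinf$.
\end{enumerate}
\end{proposition}

\section{A Decomposition of Random Signs}\label{sec:split}

Throughout, $\epsilon_1,\epsilon_2,\dots$ are independent uniform signs, and
\begin{equation*}
  \ell=1+\lfloor\log_2n\rfloor,\qquad
  A_n=\binom{d}{\bar s}(2\ell)^{\bar s-1}.
\end{equation*}
The following result (proved in Appendix~\ref{pf:split}) takes the place of the
entropy calculations in earlier work.

\begin{proposition}\label{prop:split}
Fix $1\le k\le n$ and points $\xbf^{(1)},\dots,\xbf^{(k)}\in\R^d$. There is a
random vector $\zbf\in\R^k$, depending only on
$\ebf=(\epsilon_1,\dots,\epsilon_k)$, such that
\begin{equation*}
  \E\|\zbf\|_2^2\le 92A_nk^{1/3}
  \qquad\text{and}\qquad
  \Big|\sum_{i=1}^k(\epsilon_i-z_i)\,b(\xbf^{(i)})\Big|\le 6A_nk^{1/3}.
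\end{equation*}
The second bound holds for every outcome of $\ebf$, for every basis function
$b$, and for $b\equiv1$.
\end{proposition}

In the risk bound, the curvature of the squared loss absorbs $\zbf$, while the
$L^1$ constraint absorbs $\ebf-\zbf$. To construct $\zbf$, we first reduce to
one dimension. An \emph{interval} of an ordering of $[k]$ is a set of
consecutive elements, and a \emph{box} in $\R^m$ is a product of $m$ possibly
unbounded real intervals.

\begin{lemma}\label{lem:order}
For any $k\le n$ points $\xbf^{(1)},\dots,\xbf^{(k)}\in\R^m$, there are at most
$\ell^{m-1}$ orderings of $[k]$ with the following property. For every box $R$,
the set $\{i:\xbf^{(i)}\in R\}$ is a disjoint union of at most $(2\ell)^{m-1}$
sets, each of which is an interval of one of the orderings.
\end{lemma}

Along each ordering, the signs form a random walk. A walk of $k$ steps takes
about $r^2$ steps to move a distance $r$, so about $k/r^2$ letters should
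describe it to accuracy $r$. The two quantities balance at $r=k^{1/3}$, and the
next lemma makes this precise. A set of words is \emph{prefix-free} if no
member is a proper prefix of another. We write $|t|$ for the length of a word
$t$.

\begin{lemma}\label{lem:code}
There is a map $\tau$ from $\{-1,1\}^k$ onto a prefix-free set of words in four
letters such that
\begin{enumerate}[label=(\alph*)]
\item $\E|\tau(\ebf)|\le33k^{1/3}$;
\item if $\tau(\ebf)=\tau(\ebf')$, then
  $|\sum_{i\in I}(\epsilon_i-\epsilon_i')|\le6k^{1/3}$ for every interval $I$
  of $1,\dots,k$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{pf:split}. The vector $\zbf$ is the
conditional mean of $\ebf$ given the words for all the orderings. The lengths
of these words simply add, so the dependence between different orderings never
has to be examined.

\section{Minimax Risk}\label{sec:risk}

Let the observations be i.i.d.\ copies of a pair $(\xbf,y)$ with law $P$ and
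regression function $f^*(\xbf)=\E[y\mid\xbf]$. Write $\|f\|^2=\E f(\xbf)^2$.
Our main result (proved in Appendix~\ref{pf:main}) makes no assumption on the
law of $\xbf$.

\begin{theorem}\label{thm:main}
Let $V>0$, and let $\hat f$ be any measurable least squares estimator over
\eqref{eq:ball}. Suppose that $f_0$ belongs to \eqref{eq:ball} and that
$\rho<\infty$ satisfies
\begin{equation}\label{eq:rho}
  \E\big[|y-f_0(\xbf)|\,\big|\,\xbf\big]\le\rho\ \text{ almost surely}
  \qquad\text{and}\qquad\|y-f_0(\xbf)\|_{3,1}\le\rho.
\end{equation}
Then there is a universal constant $C$ such that, for every $n\ge1$,
\begin{equation*}
  \E\|\hat f-f^*\|^2\le\|f_0-f^*\|^2+C\,A_n(V+\rho)^2\,n^{-2/3}.
\end{equation*}
\end{theorem}

Specializing to independent errors gives the following statement (also proved
in Appendix~\ref{pf:main}).

\begin{corollary}\label{cor:KG}
Suppose that $y=f^*(\xbf)+\xi$, where $\xi$ is centered, independent of $\xbf$,
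and has $\|\xi\|_{3,1}<\infty$. Let $f_0$ belong to \eqref{eq:ball}, and suppose
that $|f_0(\xbf)-f^*(\xbf)|\le\Delta$ almost surely. Then, for $n\ge2$,
\begin{equation*}
  \E\|\lse-f^*\|^2\le\|f_0-f^*\|^2
  +C_s\big(1+\|\xi\|_{3,1}+\Delta\big)^2\,d^{\bar s}(V+1)^2\,
  n^{-2/3}(\log n)^{\bar s-1},
\end{equation*}
where $C_s$ depends only on $s$. In particular, \eqref{eq:KG} holds.
\end{corollary}

Let $\minimax$ be the infimum over estimators $\hat f$ of the supremum of
$\E\|\hat f-f^*\|^2$ over $f^*$ in \eqref{eq:ball}. Taking $f_0=f^*$ in
Corollary~\ref{cor:KG} bounds $\minimax$ from above. The lower bound below is
Theorem 5 of \cite{ki2026}. Our proof (in Appendix~\ref{pf:lower}) uses
Assouad's method, as theirs does. We apply it to sine functions indexed by a
hyperbolic cross, a standard choice for tensor product Sobolev spaces (cf.\
\cite{lin2000}).

\begin{theorem}\label{thm:lower}
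Suppose that $\xbf$ has a density $p_0$ supported on a compact rectangle $R$,
with $0<B_0\le\operatorname{vol}(R)\,p_0\le B_1$ on $R$. Suppose that
$\xi\sim N(0,\sigma^2)$ is independent of $\xbf$. There are constants
$c_{\bar s},C_{\bar s}>0$ such that, whenever $n\ge C_{\bar s}\sigma^2/V^2$,
\begin{equation*}
  \minimax\ge c_{\bar s}\,\frac{B_0}{B_1}\Big(\frac{\sigma^2V}{n}\Big)^{2/3}
  \Big[\log\Big(\frac{nV^2}{\sigma^2}\Big)\Big]^{2(\bar s-1)/3}.
\end{equation*}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{The Role of the Assumptions}

Lemma~\ref{lem:order} depends only on the ranks of the covariates, which is why
no density is needed. The moment condition comes from the exponent in
Proposition~\ref{prop:split}. We apply that result to the observations whose
error exceeds $t$ in absolute value, up to a fixed shift. Their number enters
through its cube root, and integrating over $t$ produces the $L^{3,1}$ norm.

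\subsection{Remaining Questions}

Under the assumptions of Theorem~\ref{thm:lower}, the power of $\log n$ in the
minimax rate lies between $2(\bar s-1)/3$ and $\bar s-1$. These agree when
$\bar s=1$. We do not determine the exact power for $\bar s\ge2$. As in
\cite{ki2026}, our results concern exact minimizers, and they give no guarantee
for the greedy algorithm that XGBoost runs in practice.

\begin{thebibliography}{99}
\small

\bibitem[Beck(1981)]{beck1981}
Beck, J. (1981). Roth's estimate of the discrepancy of integer sequences is
nearly sharp. \emph{Combinatorica} 1, 319--325.

\bibitem[Bentley(1979)]{bentley1979}
Bentley, J. L. (1979). Decomposable searching problems. \emph{Information
Processing Letters} 8, 244--251.

\bibitem[Bibaut and van der Laan(2019)]{bibaut2019}
Bibaut, A. F. and M. J. van der Laan (2019). Fast rates for empirical risk
minimization over c\`adl\`ag functions with bounded sectional variation norm.
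arXiv:1907.09244.

\bibitem[Birman and Solomjak(1967)]{birman1967}
Birman, M. \v{S}. and M. Z. Solomjak (1967). Piecewise-polynomial
approximations of functions of the classes $W_p^\alpha$. \emph{Mathematics of
the USSR-Sbornik} 2, 295--317.

\bibitem[Blei et~al.(2007)]{blei2007}
Blei, R., F. Gao, and W. V. Li (2007). Metric entropy of high dimensional
distributions. \emph{Proceedings of the American Mathematical Society} 135,
4009--4018.

\bibitem[Bohus(1990)]{bohus1990}
Bohus, G. (1990). On the discrepancy of 3 permutations. \emph{Random Structures
\& Algorithms} 1, 215--220.

\bibitem[Chen and Guestrin(2016)]{chen2016}
Chen, T. and C. Guestrin (2016). XGBoost: A scalable tree boosting system. In
\emph{Proceedings of KDD 2016}, 785--794.

\bibitem[Fang et~al.(2021)]{fang2021}
Fang, B., A. Guntuboyina, and B. Sen (2021). Multivariate extensions of
isotonic regression and total variation denoising via entire monotonicity and
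Hardy--Krause variation. \emph{Annals of Statistics} 49, 769--792.

\bibitem[Gao(2013)]{gao2013}
Gao, F. (2013). Bracketing entropy of high dimensional distributions. In
\emph{High Dimensional Probability VI}, 3--17. Birkh\"auser.

\bibitem[Gin\'e et~al.(2000)]{gine2000}
Gin\'e, E., R. Lata{\l}a, and J. Zinn (2000). Exponential and moment
inequalities for $U$-statistics. In \emph{High Dimensional Probability II},
13--38. Birkh\"auser.

\bibitem[Han and Wellner(2019)]{han2019}
Han, Q. and J. A. Wellner (2019). Convergence rates of least squares regression
estimators with heavy-tailed errors. \emph{Annals of Statistics} 47,
2286--2319.

\bibitem[Impagliazzo et~al.(2014)]{impagliazzo2014}
Impagliazzo, R., C. Moore, and A. Russell (2014). An entropic proof of Chang's
inequality. \emph{SIAM Journal on Discrete Mathematics} 28, 173--176.

\bibitem[Ki and Guntuboyina(2026)]{ki2026}
Ki, D. and A. Guntuboyina (2026). What functions does XGBoost learn?
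arXiv:2601.05444.

\bibitem[Ledoux and Talagrand(1991)]{ledoux1991}
Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}.
Springer.

\bibitem[Liang et~al.(2015)]{liang2015}
Liang, T., A. Rakhlin, and K. Sridharan (2015). Learning with square loss:
Localization through offset Rademacher complexity. In \emph{Proceedings of COLT
2015}. arXiv:1502.06134.

\bibitem[Lin(2000)]{lin2000}
Lin, Y. (2000). Tensor product space ANOVA models. \emph{Annals of Statistics}
28, 734--755.

\bibitem[Meir and Zhang(2003)]{meir2003}
Meir, R. and T. Zhang (2003). Generalization error bounds for Bayesian mixture
algorithms. \emph{Journal of Machine Learning Research} 4, 839--860.

\bibitem[Spencer(1985)]{spencer1985}
Spencer, J. (1985). Six standard deviations suffice. \emph{Transactions of the
American Mathematical Society} 289, 679--706.

\bibitem[van der Vaart and Wellner(1996)]{vdvw1996}
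van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and
Empirical Processes}. Springer.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proofs of Lemma and Proposition in Section \ref{sec:class}}
\label{pf:class}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
On $\Lambda_j$, a factor $\ind(x_j\ge l)$ or $\ind(x_j<u)$ either is constant or
equals the same factor with one of the chosen thresholds. Hence, on the grid
$\prod_j\Lambda_j$, each $b_\theta$ equals $0$, $1$, or a member of
$\mathcal B$. Partition $\Theta$ accordingly into finitely many Borel sets. On
the grid, any representation \eqref{eq:rep} then becomes
$c'+\sum_b\beta_bb$ with $\|\beta\|_1\le\|\nu\|_\TV$. The vectors $\beta$ that
reproduce $f$ on the grid up to a constant form a finite-dimensional affine
space. The norm $\|\beta\|_1$ attains its minimum on this space, and the minimum
is at most $\vinf(f)$.
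\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
(a) In a tree of depth between $1$ and $s$, the indicator of each leaf is a
basis function. Expanding trees into leaves gives $\vinf(f)\le\vxgb(f)$.

For the converse, let $\Lambda_j$ consist of the thresholds that $f$ uses in
coordinate $j$, together with one smaller point. Apply Lemma~\ref{lem:round}
with the threshold $v'$ in each $(v,v']$. Both $f$ and the resulting function
$c+\sum_b\beta_bb$ are constant on each cell cut out by these thresholds, and
each cell contains a grid point. The two functions therefore agree everywhere.
Each $\beta_bb$ is a tree of depth at most $s$ with at most one nonzero leaf, so
$\vxgb(f)\le\|\beta\|_1\le\vinf(f)$.

(b) Use the observed values and their midpoints in Lemma~\ref{lem:round}. The
finite-dimensional lasso criterion
$\sum_i(y_i-c-\sum_b\beta_bb(\xbf^{(i)}))^2+\alpha\|\beta\|_1$ attains its
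minimum $M$, at $(\hat c,\hat\beta)$ say. By the lemma, the criterion in (b) is
at least $M$ throughout $\fstinf$. It is at most $M$ at
$\hat c+\sum_b\hat\beta_bb\in\fstmid$.
\end{proof}

\subsection{Proofs of Proposition and Lemmas in Section \ref{sec:split}}
\label{pf:split}

A \emph{dyadic block} is a set of integers of the form $(p2^j,(p+1)2^j]$, where
$p,j\ge0$ are integers.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We use induction on $m$. For $m=1$, sort the points. For $m>1$, take the
orderings for the first $m-1$ coordinates. From each of them we make $\ell$ new
orderings, one for each $j=0,\dots,\ell-1$, as follows. Cut the ordering into
consecutive blocks of length $2^j$, the last of which may be shorter, and sort
each block by the $m$th coordinate.

Let $R=R'\times J$ be a box, with $J\subseteq\R$. The points whose first $m-1$
coordinates lie in $R'$ form at most $(2\ell)^{m-2}$ disjoint intervals of the
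old orderings. Each such interval is the disjoint union of the maximal dyadic
blocks of positions that it contains. There are at most two of these of each
length, and so at most $2\ell$ in all. Within one block of length $2^j$, the
points whose $m$th coordinate lies in $J$ form an interval of the $j$th new
ordering. This gives at most $(2\ell)^{m-1}$ intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Put $r=k^{1/3}\ge1$, and let $K$ be the power of two with $k\le K<2k$. Define
$W_j=\sum_{i\le\min(j,k)}\epsilon_i$ for $0\le j\le K$. Call a dyadic block
$(u,v]\subseteq(0,K]$ \emph{active} if $\max_{u<j\le v}|W_j-W_u|>r$. Blocks of
length one are never active. We assign a word to each block recursively.
\begin{itemize}
\item If $(u,v]$ is not active, its word is the single letter
  $\lfloor W_v/r\rfloor-\lfloor W_u/r\rfloor\in\{-1,0,1\}$.
\item If $(u,v]$ is active, its word is the letter $\star$, followed by the
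  words of its left and right halves.
\end{itemize}
Let $\tau(\ebf)$ be the word of $(0,K]$. Reading from left to right, one always
knows which block the next letter describes and when the word is complete. The
range of $\tau$ is therefore prefix-free.

(a) A sum of at most $q$ signs has fourth moment at most $3q^2$. By Doob's
maximal inequality, a block of length $q$ is active with probability at most
$\min(1,3q^2/r^4)$. Summing over the dyadic lengths $q$, the expected number of
active blocks is at most
\begin{equation*}
  \sum_{q>r^2}\frac Kq+\sum_{q\le r^2}\frac Kq\cdot\frac{3q^2}{r^4}
  \le\frac{2K}{r^2}+\frac{6K}{r^2}\le16k^{1/3}.
\end{equation*}
The length of $\tau(\ebf)$ is one plus twice its number of stars. Its
expectation is thus at most $1+32k^{1/3}\le33k^{1/3}$.

(b) The word determines a partition of $(0,K]$ into inactive blocks $(u,v]$.
Since $W_0=0$, it also determines $\lfloor W_u/r\rfloor$ for each of them. If two
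walks $W$ and $W'$ have the same word, then for $u\le j\le v$,
\begin{equation*}
  |W_j-W_j'|\le|W_j-W_u|+|W_u-W_u'|+|W_u'-W_j'|\le3r.
\end{equation*}
A sum over an interval is a difference of two partial sums, which gives the
bound $6r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Apply Lemma~\ref{lem:order} to each set of $\bar s$ coordinates. This gives at
most $A_n$ orderings in total. Encode $\ebf$ along each ordering by
Lemma~\ref{lem:code}, and let $T$ be the concatenation of the resulting words in
a fixed order. Then $T$ determines each of these words, its range is
prefix-free, and $\E|T|\le33A_nk^{1/3}$. Define
\begin{equation*}
  \zbf=\E[\ebf\mid T].
\end{equation*}

Every basis function, and also the constant $1$, is the indicator of a box in
some $\bar s$ coordinates. The set $\{i:b(\xbf^{(i)})=1\}$ is therefore a
disjoint union of at most $A_n$ intervals of our orderings. By
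Lemma~\ref{lem:code}(b),
$|\sum_i(\epsilon_i-\epsilon_i')b(\xbf^{(i)})|\le6A_nk^{1/3}$ for every $\ebf'$
with the same value of $T$ as $\ebf$. Averaging over these $\ebf'$ gives the
second bound.

For the first bound, write $p(t)=\P(T=t)$ and $\zbf_t=\E[\ebf\mid T=t]$. By
Jensen's inequality and $\cosh u\le e^{u^2/2}$,
\begin{equation*}
  e^{\|\zbf_t\|_2^2}\le\E\big[e^{\langle\ebf,\zbf_t\rangle}\,\big|\,T=t\big]
  \le\frac{\E e^{\langle\ebf,\zbf_t\rangle}}{p(t)}
  \le\frac{e^{\|\zbf_t\|_2^2/2}}{p(t)}.
\end{equation*}
Hence $\|\zbf_t\|_2^2\le2\log(1/p(t))$. Kraft's inequality states that
$\sum_t4^{-|t|}\le1$ over a prefix-free set of words in four letters. With
Jensen's inequality, it gives $\E\log(4^{-|T|}/p(T))\le0$. Therefore
\begin{equation*}
  \E\|\zbf\|_2^2\le2\,\E\log\frac1{p(T)}\le2\log4\cdot\E|T|\le92A_nk^{1/3}.
  \qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of Theorems and Corollary in Section \ref{sec:risk}}

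\subsubsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:KG}}
\label{pf:main}

We need the contraction principle in the following standard form (see
\cite{ledoux1991,meir2003}). We include its proof.

\begin{lemma}\label{lem:contract}
Let $\mathcal U\subseteq[-D,D]^n$ be nonempty, let $Q:\mathcal U\to\R$ be
bounded, and let $\phi_i$ be $L_i$-Lipschitz on $[-D,D]$. Then
\begin{equation*}
  \E\sup_{u\in\mathcal U}\Big\{Q(u)+\sum_i\epsilon_i\phi_i(u_i)\Big\}
  \le\E\sup_{u\in\mathcal U}\Big\{Q(u)+\sum_i\epsilon_iL_iu_i\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
We replace one $\phi_i$ at a time. Fix the signs other than $\epsilon_i$ and
absorb their terms into $Q$. Twice the expectation over $\epsilon_i$ is
\begin{equation*}
  \sup_{u,u'}\big\{Q(u)+Q(u')+\phi_i(u_i)-\phi_i(u_i')\big\}
  \le\sup_{u,u'}\big\{Q(u)+Q(u')+L_i|u_i-u_i'|\big\}.
\end{equation*}
By symmetry in $u$ and $u'$, the absolute value can be dropped. The right side
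is then twice the expectation with $L_iu_i$ in place of $\phi_i(u_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_n$ be the empirical measure, and write $Pg$ and $P_ng$ for integrals. We
use the identity $\big\||X|+a\big\|_{3,1}=\|X\|_{3,1}+a$ for constants $a\ge0$.

Add the constant $\E[y-f_0(\xbf)]$ to $f_0$. This keeps $f_0$ in
\eqref{eq:ball}, does not increase $\|f_0-f^*\|$, and at most doubles the bounds
in \eqref{eq:rho}. The variable $\eta=y-f_0(\xbf)$ now has mean zero. Set
\begin{equation*}
  w=|\eta|+10V,\qquad\kappa=2\rho+10V,\qquad\lambda=\frac1{8\kappa},
\end{equation*}
so that $\E[w\mid\xbf]\le\kappa$ and $\|w\|_{3,1}\le\kappa$. The last bound
implies $t\,\P(w>t)^{1/3}\le\kappa$ for all $t>0$, and hence
$\E\eta^2\le\int_0^\infty2t\,\P(w>t)\,dt\le2\kappa^2$.

\medskip\noindent\textbf{Step 1: The basic inequality.}
Let $g=\hat f-f_0$, $\bar\eta=P_n\eta$, and $\hat h=g-\bar\eta$. The class
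\eqref{eq:ball} is invariant under adding constants and is convex. The
optimality of $\hat f$ therefore gives $P_n(\eta-g)=0$ and
$P_n[(\eta-g)g]\ge0$. Equivalently,
\begin{equation}\label{eq:opt}
  P_n\hat h=0\qquad\text{and}\qquad P_n(\eta\hat h-\hat h^2)\ge0.
\end{equation}
Since $\vinf(\hat h)\le2V$, the function $\hat h$ has a representation
\eqref{eq:rep} with $\|\nu\|_\TV\le5V/2$. The equation $P_n\hat h=0$ forces
$|c|\le\|\nu\|_\TV$. Thus $\hat h$ belongs to
\begin{equation*}
  \cH=\Big\{c+\int b_\theta\,d\nu(\theta):|c|+\|\nu\|_\TV\le5V\Big\},
\end{equation*}
whose members are bounded by $5V$.\footnote{Rounding thresholds down to finer
and finer dyadic grids shows that each member of $\cH$ is a bounded pointwise
limit of members that are finite sums with rational thresholds and
coefficients. The suprema over $\cH$ below can thus be taken over a countable
set, and they are measurable.}

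We have $\E[\eta\mid\xbf]=(f^*-f_0)(\xbf)$ and $P\eta=0$. Using these facts, the
inequality $g^2\le\frac32\hat h^2+3\bar\eta^2$, and then \eqref{eq:opt}, we get
\begin{align*}
  \|\hat f-f^*\|^2-\|f_0-f^*\|^2=Pg^2-2P(\eta g)
  &\le\tfrac32P\hat h^2-2P(\eta\hat h)+3\bar\eta^2\\
  &\le2\Big\{(P_n-P)(\eta\hat h-\hat h^2)-\tfrac14P\hat h^2\Big\}+3\bar\eta^2.
\end{align*}
Now $\frac14Ph^2\ge2\lambda P(wh^2)$ for every $h$, and
$\E\bar\eta^2\le2\kappa^2/n$. Hence
\begin{equation}\label{eq:basic}
  \E\|\hat f-f^*\|^2-\|f_0-f^*\|^2\le2Z+\frac{6\kappa^2}n,
  \qquad
  Z:=\E\sup_{h\in\cH}\Big\{(P_n-P)(\eta h-h^2)-2\lambda P(wh^2)\Big\}.
\end{equation}

\medskip\noindent\textbf{Step 2: Symmetrization and contraction.}
Put $G_h=\lambda wh^2$ and $F_h=\eta h-h^2+G_h$. The expression inside the
supremum in $Z$ equals $(P_n-P)F_h-(P_n+P)G_h$. If $P_n'$ is the empirical
measure of an independent copy of the sample, Jensen's inequality gives
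\begin{equation*}
  Z\le\E\sup_{h\in\cH}\big\{(P_n-P_n')F_h-(P_n+P_n')G_h\big\}.
\end{equation*}
Take signs $\epsilon_i$ independent of both samples, and exchange the $i$th
observations of the two samples whenever $\epsilon_i=-1$. This preserves their
joint law. It multiplies the $i$th term of $(P_n-P_n')F_h$ by $\epsilon_i$ and
leaves $(P_n+P_n')G_h$ unchanged. Separating the two samples and writing
$h_i=h(\xbf^{(i)})$, we obtain
\begin{equation*}
  Z\le\frac2n\,\E\sup_{h\in\cH}\sum_{i=1}^n
  \big\{\epsilon_i\phi_i(h_i)-\lambda w_ih_i^2\big\},
  \qquad\phi_i(u)=\eta_iu-u^2+\lambda w_iu^2.
\end{equation*}
For $|u|\le5V$, we have $|\phi_i'(u)|\le w_i+10V\lambda w_i\le2w_i$. Applying
Lemma~\ref{lem:contract} conditionally on the data yields
\begin{equation}\label{eq:offset}
  Z\le\frac2n\,\E\sup_{h\in\cH}\sum_{i=1}^nw_i\big(2\epsilon_ih_i-\lambda h_i^2\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Level sets of the weights.}
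Condition on the data and fix a nonempty $I\subseteq[n]$. Let $\zbf$ be given by
Proposition~\ref{prop:split} for the points $\xbf^{(i)}$, $i\in I$. For every
$h\in\cH$,
\begin{equation*}
  \sum_{i\in I}(2\epsilon_ih_i-\lambda h_i^2)
  =2\sum_{i\in I}(\epsilon_i-z_i)h_i+\sum_{i\in I}(2z_ih_i-\lambda h_i^2)
  \le60VA_n|I|^{1/3}+\frac{\|\zbf\|_2^2}{\lambda}.
\end{equation*}
Here the first sum is bounded by integrating the second bound of the proposition
against the representation of $h$. The second sum is bounded by completing the
square. Since $60V\le6\kappa$ and $92/\lambda=736\kappa$, averaging over the
signs gives
\begin{equation*}
  \E_\ebf\sup_{h\in\cH}\sum_{i\in I}(2\epsilon_ih_i-\lambda h_i^2)
  \le742\kappa A_n|I|^{1/3}.
\end{equation*}
This is also true when $I$ is empty. Insert $w_i=\int_0^\infty\ind(w_i>t)\,dt$
in \eqref{eq:offset}, move the supremum inside the integral, and apply the last
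display to $I_t=\{i:w_i>t\}$. By Jensen's inequality,
$\E|I_t|^{1/3}\le(n\,\P(w>t))^{1/3}$, so
\begin{equation*}
  Z\le\frac{1484\kappa A_n}n\int_0^\infty\E|I_t|^{1/3}\,dt
  \le1484\kappa A_nn^{-2/3}\|w\|_{3,1}\le1484\kappa^2A_nn^{-2/3}.
\end{equation*}
Substituting this into \eqref{eq:basic} and using $\kappa\le10(V+\rho)$ proves
the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KG}]
By Lemma~\ref{lem:round}, $\lse$ is a least squares estimator over
\eqref{eq:ball}. We have $|y-f_0(\xbf)|\le|\xi|+\Delta$ and
$\E|\xi|\le\|\xi\|_{3,1}$, so \eqref{eq:rho} holds with
$\rho=\|\xi\|_{3,1}+\Delta$. Now apply Theorem~\ref{thm:main}, noting that
$V+\rho\le(1+\rho)(V+1)$ and that $A_n\le C_sd^{\bar s}(\log n)^{\bar s-1}$ for
$n\ge2$. Since $\bar s-1\le4(\bar s-1)/3$, the bound \eqref{eq:KG} follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
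Increasing affine changes of the coordinates preserve \eqref{eq:ball}, so we may
assume that $R=[0,1]^d$. Write $m=\bar s$ and $\gamma=nV^2/\sigma^2$. For
$N\ge2$, let $\Gamma$ be the set of vectors $\kbf$ of $m$ positive integers with
$k_1\cdots k_m\le N$, and let $q=|\Gamma|$. Then
$q=\sum_{k_2,\dots,k_m}\lfloor N/(k_2\cdots k_m)\rfloor$, and
\begin{equation*}
  \frac N2\Big(\frac{\log N}m\Big)^{m-1}\le q\le N(1+\log N)^{m-1}.
\end{equation*}
The left inequality comes from the terms with $k_2,\dots,k_m\le N^{1/m}$. Take
$N=\delta\gamma^{1/3}(\log\gamma)^{-(m-1)/3}$, where $\delta>0$ is small and
depends only on $m$. For $\gamma\ge C_m$, we then have $N\ge2$ and
\begin{equation}\label{eq:q}
  \pi^{2m}N^2q\le\gamma,\qquad q\ge c_m\gamma^{1/3}(\log\gamma)^{2(m-1)/3}.
\end{equation}

Let $a^2=\sigma^2/(4B_1n)$, and note that $B_1\ge1$. For
$\omega\in\{-1,1\}^\Gamma$, define
\begin{equation*}
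  f_\omega(\xbf)=\int_{[0,1]^m}\prod_{j=1}^m\ind(x_j\ge t_j)\,\psi_\omega(t)\,dt,
  \qquad
  \psi_\omega(t)=a\sum_{\kbf\in\Gamma}\omega_\kbf
  \prod_{j=1}^m\sqrt2\,\pi k_j\cos(\pi k_jt_j).
\end{equation*}
Orthogonality of the cosines and \eqref{eq:q} give
$\vinf(f_\omega)\le\|\psi_\omega\|_{L^1}\le\|\psi_\omega\|_{L^2}
\le a\pi^mN\sqrt q\le V$. On $[0,1]^d$, we have
$f_\omega=a\sum_\kbf\omega_\kbf e_\kbf$, where the functions
$e_\kbf(\xbf)=\prod_{j\le m}\sqrt2\sin(\pi k_jx_j)$ are orthonormal for Lebesgue
measure.

If $\omega$ and $\omega'$ differ in one coordinate, the corresponding laws of
the data have Kullback--Leibler divergence at most $2na^2B_1/\sigma^2=1/2$. By
Pinsker's inequality, their total variation distance is at most $1/2$. Hence,
when $\omega$ is uniformly distributed, every estimator of a sign $\omega_\kbf$
errs with probability at least $1/4$. Given an estimator $\hat f$ with finite
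risk, estimate $\omega_\kbf$ by the sign of its Lebesgue coefficient
$\langle\hat f,e_\kbf\rangle$. By Bessel's inequality,
\begin{equation*}
  \|\hat f-f_\omega\|^2
  \ge B_0\sum_{\kbf\in\Gamma}\big(\langle\hat f,e_\kbf\rangle-a\omega_\kbf\big)^2,
\end{equation*}
and each wrong sign contributes at least $a^2$ to the sum. Averaging over
$\omega$ gives $\minimax\ge B_0a^2q/4$. The second inequality in \eqref{eq:q}
and the identity $(\sigma^2/n)\gamma^{1/3}=(\sigma^2V/n)^{2/3}$ complete the
proof.
\end{proof}

\end{document}
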